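\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[title]{appendix}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\width}{width}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}

\begin{document}

\title{Stable loops and shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Landry's theorem that the minimal stable loops of a
veering triangulation generate the cone of homology directions of the associated
pseudo-Anosov suspension flow. The loops are found by a shortest path argument in
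the dual graph. We also show that the strictest reading of ``minimal'' requires a
proviso when the first Betti number is one.
\end{abstract}

\section{Introduction}

Let $\sigma$ be a fibered face of the Thurston norm ball of a compact hyperbolic
3-manifold $M$. The pseudo-Anosov monodromy of a fibration in the cone over
$\sigma$ suspends to a flow $\phi$, whose long, nearly closed orbits determine the
\textbf{cone of homology directions} $\C_\phi\subset H_1(M;\R)$. This cone is of
interest because it is dual to the cone over $\sigma$
\cite{Fri79,Fri82}, \cite[Appendix A]{Lan19}.

Deleting $\partial M$ and the singular orbits of $\phi$ leaves a manifold $M'$
with a veering triangulation $\tau$ \cite{Ago11,Gue16}. Landry \cite{Lan19}
computed $\C_\phi$ from certain curves, the \textbf{stable loops}, carried by a
train track in the 2-skeleton of $\tau$. The track has a switch in each face and a
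switch on each edge. A stable loop is \textbf{minimal} if it visits no switch
twice. We call it \textbf{simple} if it visits no face twice. Minimal loops are
simple, but a simple loop may cross an edge once in each direction. Our purpose is
to give a short proof of Landry's theorem, in the following form.

\begin{mainthm}[Stable loops]
Let $\tau$ and $\phi$ be the veering triangulation and the suspension flow of a
fibered face of a compact hyperbolic 3-manifold $M$.
\begin{enumerate}[label=(\alph*)]
\item If $\tau$ has a minimal stable loop, then $\C_\phi$ is the smallest convex
cone containing the homology classes of the minimal stable loops. Such a loop
exists whenever $b_1(M')\ge2$, and in particular whenever $b_1(M)\ge 2$.
\item In every case, $\C_\phi$ is the smallest convex cone containing the homology
classes of the simple stable loops.
\end{enumerate}
\end{mainthm}

The proviso in (a) does not appear in \cite{Lan19}, but it cannot be removed: we
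show in Appendix \ref{example} that the sister of the figure-eight knot complement
has no minimal stable loop. (The loop used for the case $b_1(M)=1$ in
\cite[\S4.5]{Lan19} is checked there to be simple, which is slightly less than
minimal.) As $\C_\phi\neq\{0\}$, part (a) gives the original statement in every
case in which it is true. Part (b) gives it without exception if a switch is
allowed to be crossed once in each direction.

Landry represents a class in the boundary of the fibered cone by a surface carried
by $\tau$, and flips this surface upward through tetrahedra until no flip remains.
He then finds a stable loop on the surface and cuts it into minimal ones. The main
step is that the flipping stops, which he deduces from the combinatorics of $\tau$
at the cusps. The argument also relies on the invariance of $\tau$ over the
fibered face and on an extension of Fried's theory to manifolds with boundary.
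Landry, Minsky, and Taylor later showed that, for any veering triangulation, the
carried classes are dual to the cycles of the dual graph, and that these cycles
span the same cone as the cycles of their flow graph \cite[\S5]{LMT24}. Later work
that needs a surface with no flips, such as \cite{LMT24b}, still obtains it from
the termination of flipping.

Our proof uses no surfaces and no flips. Its core is Proposition \ref{key}, which
rests on two observations. First, a distance function on the dual graph produces,
in one step, nonnegative weights on the faces such that every tetrahedron has a
bottom face of weight zero. Second, such weights define a self-map of the set of
faces of positive weight, and any periodic orbit of this map is a stable loop that
is already minimal. To pass from the dual graph to the flow we use only
Gu\'eritaud's construction of $\tau$, which is the one substantial result that we
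quote.

Several ideas are borrowed. Reweighting a graph by a distance function is a
classical device \cite{EK72}, and nonnegative cocycles are used to study cones of
cycles in \cite{McM15} and \cite[\S5]{LMT24}. Our self-map is a version, for
weights, of Landry's walk along the large half-branches of an unflippable surface
\cite[\S4.5]{Lan19}. Proposition \ref{cones} is also due to Landry
\cite[\S4.4]{Lan19}. We give it a direct proof, using the idea from \cite{LMT23}
of following rectangles along the dual graph. What is new is the use of the
distance function in place of the flipping argument, the resulting direct
construction of minimal loops, and the example.

\section{Preliminaries}

Manifolds are connected and oriented, and (co)homology has real coefficients.

\subsection{The suspension flow}

Fix any fibration in the cone over $\sigma$, with compact fiber $Y$ and
pseudo-Anosov monodromy $g$ of stretch factor $k>1$. Let $\phi$ be the suspension
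flow, with return time 1, and let $\eta\in H^1(M)$ be the class of the fibration.
We also write $\eta$ for its restriction to $M'$. We will not need to know that
$\phi$ and $\tau$ are independent of the fibration chosen.

Suppose that $T_n\to\infty$ and that $m_n$ and $\phi_{T_n}(m_n)$ converge to the
same point of $M$. Closing up these orbit segments by short arcs gives loops
$\gamma_n$. A \textbf{homology direction} is an accumulation point of the rays
through the classes $[\gamma_n]$, and $\C_\phi$ is the smallest closed cone
containing all homology directions. (Fried also allows $T_n$ to have a finite
positive limit. This yields a closed orbit, which can be iterated, so the cone is
the same.) Since $\eta(\gamma_n)\to\infty$, changing the $[\gamma_n]$ by bounded
amounts does not change the limiting rays.

Let $Y'$ be the interior of $Y$ minus the singularities of $g$, so that $M'$ is
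the mapping torus of $g|_{Y'}$. The universal cover of $M'$ is $\wt{Y'}\times\R$,
the flow lifts to translation in the second factor, and $a\in G=\pi_1(M')$ acts by
\[
a(y,s)=(ay,\,s+\eta(a)).
\]
The invariant foliations of $g$ give $\wt{Y'}$ a flat metric in which stable
leaves are vertical and unstable leaves are horizontal. The element $a$ multiplies
widths by $k^{-\eta(a)}$ and heights by $k^{\eta(a)}$. The points added to
$\wt{Y'}$ by metric completion are called \textbf{singular}. No leaf joins two of
them.

\subsection{The veering triangulation}

A \textbf{rectangle} is a Euclidean rectangle in the completion of $\wt{Y'}$, with
horizontal and vertical sides and no singular point in its interior. Every point
lies in a rectangle, every rectangle lies in a maximal one, and a maximal
rectangle has exactly one singular point in the interior of each side.

\begin{theorem}[Gu\'eritaud {\cite[Theorem 1.1 and \S2]{Gue16}}]
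The tetrahedra $t$ of the lift $\wt\tau$ of $\tau$ to $\wt{Y'}\times\R$ correspond
bijectively and $G$-equivariantly to the maximal rectangles $R_t$. The ideal
vertices of $t$ are the four singular points of $R_t$, and two tetrahedra share a
face when they share three vertices. The top edge of $t$ joins the horizontal
sides of $R_t$, and the bottom edge joins the vertical sides. The quotient $\tau$
is a finite taut ideal triangulation of $M'$.
\end{theorem}

Here is what tautness provides. Each tetrahedron has two \textbf{top faces}, which
meet along its top edge, and two \textbf{bottom faces}, which meet along its bottom
edge. Each face is a top face of the tetrahedron below it and a bottom face of the
tetrahedron above it. Each edge $e$ is the top edge of one tetrahedron and the
bottom edge of one tetrahedron, said to be \textbf{below} and \textbf{above} $e$.
These two separate the faces around $e$ into two \textbf{stacks}, each ordered
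from bottom to top. A face may meet $e$ more than once, so an entry of a stack is,
strictly speaking, a side of a face. The top entries of the two stacks belong to
the two bottom faces of the tetrahedron above $e$.

\subsection{The dual graph}

The \textbf{dual graph} $\Gamma\subset M'$ has a vertex in each tetrahedron and an
upward arc through each face. We identify vertices with tetrahedra and arcs with
faces. A \textbf{walk} is a directed path in $\Gamma$ or in its lift $\wt\Gamma$,
and closed walks are required to have positive length. Since $\Gamma$ is connected
and has two arcs entering and two leaving each vertex, it has an Euler circuit.
In particular any vertex can be reached from any other by a walk.

The manifold $M'$ deformation retracts to the 2-complex dual to $\tau$, which has
1-skeleton $\Gamma$ and one 2-cell for each edge of $\tau$. So every class in
$H^1(M')$ is represented by a \textbf{cocycle}, that is, by real weights on the
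faces such that the two stacks at each edge have the same total weight.

Let $\C_\Gamma\subset H_1(M)$ be the convex cone generated by the classes of closed
walks. A closed walk is a sum of embedded ones, so $\C_\Gamma$ is finitely
generated, and hence closed.

\section{Homology directions and $\tau$}

\subsection{Walks and orbits}

\begin{lemma}\label{rectangles}
If $t\to t'$ is an arc of $\wt\Gamma$, then $R_{t'}$ is strictly narrower than
$R_t$. The rectangles along any finite walk have a common point in $\wt{Y'}$.
Conversely, each point of $\wt{Y'}$ lies in all the rectangles along some
bi-infinite walk.
\end{lemma}

\begin{proof}
Rescale so that $R_t=[0,1]^2$, and call its singular points $N=(n,1)$, $S=(s,0)$,
$W$, and $E$. We have $s\ne n$, say $s<n$. Extending $[0,n]\times[0,1]$ upward as
far as possible gives the rectangle of the tetrahedron above the face $NSW$.
Extending $[s,1]\times[0,1]$ downward gives the rectangle of the tetrahedron above
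$NSE$. So each of these two rectangles is narrower than $R_t$ and crosses it from
bottom to top, and together they cover $R_t$.

By induction, the rectangles along a finite walk all contain a subrectangle of the
last one that has its full width. This proves the second claim. The covering
property lets us continue a walk forward indefinitely while keeping a given point
in its rectangles. Exchanging horizontal and vertical lets us continue it backward.
\end{proof}

Define the \textbf{level} of a tetrahedron of $\wt\tau$ by
$\ell(t)=-\log_k\width(R_t)$. Then $\ell(at)=\ell(t)+\eta(a)$. Along an arc, the
level increases by one of finitely many positive amounts. In particular
\emph{$\eta$ is positive on every closed walk}.

\begin{proposition}\label{cones}
$\C_\phi=\C_\Gamma$.
\end{proposition}

\begin{proof}
Choose a continuous map from the universal cover of $M$ to $H_1(M)$ that is
equivariant for translation by homology classes. Pull it back to a map
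$F\colon\wt{Y'}\times\R\to H_1(M)$, so that $F(ap)=F(p)+[a]$. Because $M$ is
compact, $F$ changes by a bounded amount in bounded time along the flow. For the
same reason, the class of a nearly closed orbit segment in $M'$ differs by a
bounded amount from the change in $F$ along a lift.

The image of $R_t\cap\wt{Y'}$ in the universal cover of $Y$ is relatively compact,
since near each of its four singular points $R_t$ is a sector of finite angle.
Thus $F$ is bounded on $(R_t\cap\wt{Y'})\times\{\ell(t)\}$. There are finitely many
$G$-orbits of tetrahedra, so we can choose vectors $F(t)\in H_1(M)$ with
$F(at)=F(t)+[a]$ and, uniformly in $t$,
\begin{equation}\label{shadow}
F(y,\ell(t))=F(t)+O(1)\qquad\text{for all } y\in R_t\cap\wt{Y'}.
\end{equation}

\emph{First, $\C_\phi\subset\C_\Gamma$.} Take a nearly closed orbit segment. After
a small perturbation it lies in $M'$, and it lifts to some $\{y\}\times[s,s']$.
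By Lemma \ref{rectangles} there is a bi-infinite walk $(t_i)$ whose rectangles
contain $y$. Its levels run from $-\infty$ to $\infty$ in bounded steps, so there
are $i\le j$ with $\ell(t_i)=s+O(1)$ and $\ell(t_j)=s'+O(1)$. Continue the walk
$t_i,\dots,t_j$ by a bounded number of steps to a translate $at_i$. Then
$[a]\in\C_\Gamma$, and \eqref{shadow} gives
\[
F(y,s')-F(y,s)=F(at_i)-F(t_i)+O(1)=[a]+O(1).
\]
So every homology direction lies in the closed cone $\C_\Gamma$.

\emph{Next, $\C_\Gamma\subset\C_\phi$.} Lift a closed walk to a walk from $t$ to
$at$. Given $N$, cover $M$ by finitely many sets of diameter less than $1/N$, say
$r$ of them. By Lemma \ref{rectangles} some $y\in\wt{Y'}$ lies in $R_{a^jt}$ for
all $0\le j\le rN$. The points $p_j=(y,\ell(a^jt))$ lie on one flow line, and
$F(p_j)=F(t)+j[a]+O(1)$ by \eqref{shadow}. Two of $p_0,p_N,\dots,p_{rN}$ project
into the same set of the cover. Between them is an orbit segment of duration
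$m\eta(a)$ along which $F$ changes by $m[a]+O(1)$, for some $m\ge N$. Letting
$N\to\infty$ along a subsequence for which the endpoints converge in $M$, we see
that $[a]\in\C_\phi$.

Finally, let $c_1,\dots,c_q$ be closed walks and let $x_1,\dots,x_q\ge0$. Going
$\lfloor nx_i\rfloor$ times around each $c_i$, with fixed connecting walks in
between, gives a closed walk of class $n\sum x_i[c_i]+O(1)$. Dividing by $n$ and
passing to the limit gives $\sum x_i[c_i]\in\C_\phi$.
\end{proof}

\subsection{Stable loops}

The \textbf{large side} of a face $f$ is the bottom edge of the tetrahedron above
$f$. We write $e(f)$ for this edge of $\tau$. The other two sides of $f$ are
\textbf{small}. Thus an entry of a stack is a large side exactly when it is the
top entry.

The \textbf{stable train track} $\St(\tau)$ has a trivalent switch inside each
face, with a large branch running to the large side and a small branch running to
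each small side. The branches arriving at an edge of $\tau$ meet in one further
switch, at which a carried curve passes from one stack to the other. A
\textbf{stable loop} is a closed curve carried by $\St(\tau)$ that uses large and
small branches alternately. It is oriented so as to enter each face by the large
side.

In other words, a stable loop is a cyclic sequence of faces $f_1,\dots,f_n$, each
with a chosen small side called its \textbf{exit}, such that $f_{i+1}$ is at the
top of the stack opposite the exit of $f_i$. The loop is simple when the faces
$f_i$ are distinct, and minimal when the edges $e(f_i)$ are distinct.

\begin{lemma}\label{pushoff}
A stable loop is freely homotopic in $M'$ to the closed walk that crosses, for
each $i$ in turn, the entries strictly above the exit of $f_i$ in its stack.
\end{lemma}

\begin{proof}
Push the loop slightly upward. Over the center of $f_i$ it lies in the tetrahedron
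above $f_i$. To pass over the exit it crosses the higher entries of that stack, of
which there is at least one since the exit is small. It then lies in the
tetrahedron above $e(f_{i+1})$, which is the tetrahedron above $f_{i+1}$.
\end{proof}

\begin{proposition}\label{key}
Let $v\in H^1(M')$ be a nonzero class that is nonnegative on all closed walks and
vanishes on at least one. Then $v$ vanishes on a minimal stable loop.
\end{proposition}

\begin{proof}
Represent $v$ by a cocycle $w_0$, and let $t_0$ be a vertex of a closed walk of
weight zero. For each vertex $t$ of $\Gamma$, let $d(t)$ be the least $w_0$-weight
of a walk of positive length from $t_0$ to $t$. The minimum exists because deleting
a closed subwalk never increases weight, and $d(t_0)=0$. For each arc
$f\colon t\to t'$ put
\[
w(f)=w_0(f)+d(t)-d(t').
\]
Then $w$ is a cocycle representing $v$. It is nonnegative by the definition of $d$,
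and it vanishes on the last arc of any walk realizing $d(t')$. Hence
\begin{equation}\label{zero}
\text{every tetrahedron has a bottom face of weight zero.}
\end{equation}

Let $P$ be the set of faces of positive weight, which is nonempty because $v\ne0$.
A face $f\in P$ is at the top of one stack at $e(f)$. The opposite stack has the
same positive total weight, so it has a highest entry of positive weight. By
\eqref{zero} this is not its top entry. It is therefore a small side of a face,
which we call $\psi(f)$.

The map $\psi\colon P\to P$ has a periodic orbit. Index it cyclically as
$f_1,\dots,f_n$, with the $f_i$ distinct and $\psi(f_{i+1})=f_i$. With the small
sides just found as exits, these faces form a stable loop $\lambda$. All entries
above the exits have weight zero, so $v(\lambda)=0$ by Lemma \ref{pushoff}.

Two distinct faces with the same large edge are the two bottom faces of one
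tetrahedron, so by \eqref{zero} they cannot both lie in $P$. Thus the edges
$e(f_i)$ are distinct, and $\lambda$ is minimal.
\end{proof}

The main result follows by applying this at each extreme ray.

\begin{theorem}[Stable loops]\label{main}
Let $\tau$ and $\phi$ be the veering triangulation and the suspension flow of a
fibered face of a compact hyperbolic 3-manifold $M$.
\begin{enumerate}[label=(\alph*)]
\item If $\tau$ has a minimal stable loop, then $\C_\phi$ is the smallest convex
cone containing the homology classes of the minimal stable loops. Such a loop
exists whenever $b_1(M')\ge2$, and in particular whenever $b_1(M)\ge 2$.
\item In every case, $\C_\phi$ is the smallest convex cone containing the homology
classes of the simple stable loops.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q\subset H_1(M')$ be the convex hull of the points $[c]/\eta(c)$, where $c$
ranges over closed walks. Embedded closed walks suffice, so $Q$ is a polytope in
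the hyperplane $\{\eta=1\}$, and each of its vertices comes from a closed walk. By
Proposition \ref{cones}, the surjection $H_1(M')\to H_1(M)$ maps the cone over $Q$
onto $\C_\phi$. By Lemma \ref{pushoff}, each stable loop $\lambda$ gives a point
$[\lambda]/\eta(\lambda)$ of $Q$. It remains to realize every vertex $x$ of $Q$ by
a loop of the required kind.

If $b_1(M')\ge2$, there is a nonzero $v\in H^1(M')$ that vanishes at $x$ and is
positive on $Q\setminus\{x\}$. Proposition \ref{key} supplies a minimal stable loop
$\lambda$ with $v(\lambda)=0$, and this forces $[\lambda]/\eta(\lambda)=x$. Minimal
loops are simple, so both (a) and (b) hold.

If $b_1(M')=1$, then $Q$ is a single point and any stable loop realizes it. This
proves (a). For (b), choose an exit for each face, and send the face to the top of
the stack opposite its exit. A periodic orbit of this map is a simple stable loop.
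\end{proof}

\begin{appendices}

\section{A veering triangulation with no minimal stable loop}\label{example}

This example shows that the proviso in Theorem \ref{main}(a) is needed. It plays
no part in the proof.

Let $\rho=(1+\sqrt5)/2$ and $v_n=(\rho^{-n},(-\rho)^n)$ for $n\in\Z$. Then
$v_n=v_{n+1}+v_{n+2}$, so any two consecutive $v_n$ are a basis of the same lattice
$L\subset\R^2$. The linear map $g=-\diag(\rho^2,\rho^{-2})$ sends $v_n$ to
$-v_{n-2}$, and induces a pseudo-Anosov map of trace $-3$ on the punctured torus
$Y'=(\R^2\setminus L)/L$. Its mapping torus $M'$ is the sister of the figure-eight
knot complement. Let $M$ be the compact manifold with interior $M'$.

We first describe $\tau$ in the cyclic cover $Y'\times\R$. The points
$0,v_0,v_1,v_2$ lie on the four sides of $[0,1]\times[-\rho,\rho^2]$. No lattice
point $iv_1+jv_2$ lies in the interior. Indeed, the first coordinate is out of
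range if $i,j\le0$ or $i,j\ge1$, and the second is out of range otherwise. Applying
powers of $\diag(\rho^{-1},-\rho)$ shows that $0,v_n,v_{n+1},v_{n+2}$ span a
tetrahedron $t_n$ for each $n$. Its bottom edge $e_n$ is a translate of $[0,v_n]$.
The top faces of $t_n$ are the bottom faces of $t_{n+1}$, so by connectedness there
are no other tetrahedra.

Let $f_n^+$ and $f_n^-$ be the bottom faces of $t_n$ lying north and south of
$e_n$. The small sides of $f_n^+$ are $e_{n+1}$ and $e_{n+2}$, and they form its
northern boundary. So a route that alternates large and small branches passes from
$f_n^+$ to either $f_{n+1}^+$ or $f_{n+2}^+$.

The monodromy identifies $e_n$ with $e_{n+2}$ and $f_n^\pm$ with $f_{n+2}^\mp$.
Hence the faces of $\tau$ are the images of the $f_n^+$, indexed by $n\in\Z/4$, and
the large edge of a face is given by the parity of its index. Stable loops are the
closed paths in $\Z/4$ with steps $+1$ and $+2$, and a minimal one may visit each
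parity at most once. It would therefore consist of a single step, or of two steps
equal to $+1$. Neither kind of path closes up modulo 4. So $\tau$ has no minimal
stable loop, although $\C_\phi$ is a ray. That ray is generated by the simple loop
$0\to2\to0$, which crosses one edge of $\tau$ once in each direction.

\end{appendices}

\begin{thebibliography}{LMT24b}

\bibitem[Ago11]{Ago11}
I.~Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, in Topology
and geometry in dimension three, Contemp. Math. 560 (2011), 1--17.

\bibitem[EK72]{EK72}
J.~Edmonds and R.~M. Karp, \emph{Theoretical improvements in algorithmic
efficiency for network flow problems}, J. ACM 19 (1972), 248--264.

\bibitem[Fri79]{Fri79}
D.~Fried, \emph{Fibrations over $S^1$ with pseudo-Anosov monodromy}, in Travaux de
Thurston sur les surfaces, Ast\'erisque 66--67 (1979), 251--266.

\bibitem[Fri82]{Fri82}
D.~Fried, \emph{The geometry of cross sections to flows}, Topology 21 (1982),
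353--371.

\bibitem[Gu\'e16]{Gue16}
F.~Gu\'eritaud, \emph{Veering triangulations and Cannon--Thurston maps}, J. Topol.
9 (2016), 957--983; arXiv:1506.03387.

\bibitem[Lan19]{Lan19}
M.~Landry, \emph{Stable loops and almost transverse surfaces}, arXiv:1903.08709
(2019); Groups Geom. Dyn. 17 (2023), 35--75. Our references, including the
discussion of minimality, are to the arXiv version.

\bibitem[LMT23]{LMT23}
M.~P. Landry, Y.~N. Minsky, and S.~J. Taylor, \emph{Flows, growth rates, and the
veering polynomial}, Ergodic Theory Dynam. Systems 43 (2023); arXiv:2107.04066.

\bibitem[LMT24a]{LMT24}
M.~P. Landry, Y.~N. Minsky, and S.~J. Taylor, \emph{A polynomial invariant for
veering triangulations}, J. Eur. Math. Soc. 26 (2024); arXiv:2008.04836.

\bibitem[LMT24b]{LMT24b}
M.~P. Landry, Y.~N. Minsky, and S.~J. Taylor, \emph{Transverse surfaces and
pseudo-Anosov flows}, arXiv:2406.17717 (2024).

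\bibitem[McM15]{McM15}
C.~T. McMullen, \emph{Entropy and the clique polynomial}, J. Topol. 8 (2015),
184--212.

\end{thebibliography}

\end{document}
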